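\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{url}

\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\charic}{\operatorname{char}}
\newcommand{\Gbar}{{\overline{G}}}
\newcommand{\Hbar}{{\overline{H}}}
\newcommand{\Lbar}{{\overline{L}}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\OK}{{\mathcal{O}_K}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\ra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\arraystretch}{1.3}

\begin{document}
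\title[Minimisation of 2-coverings via lattices]
{Minimisation of 2-coverings of genus 2 Jacobians via lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The equations produced by a 2-descent on the Jacobian of a genus~$2$
  curve usually need to be simplified before they can be used. Fisher
  and Liu gave an algorithm for the local part of this task, known as
  minimisation, and proved it correct by a case analysis based on a
  list of twelve weights. We give a shorter proof, for the same
  algorithm and with the same bound of four iterations, by following
  the distance from the current lattice to a solution. The proof is
  the same in every residue characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Models for $2$-coverings}

Let $K$ be a field of characteristic other than~$2$, and let
$C : y^2 = f(x)$ be a smooth genus~$2$ curve over $K$, where $f$ has
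degree~$6$ and leading coefficient $f_6$. We identify $K^6$ with
$\wedge^2 K^4$ using the basis
$e_{12},e_{13},e_{23},e_{14},e_{24},e_{34}$, where
$e_{ij} = e_i \wedge e_j$, and call the corresponding coordinates
$z_{ij}$. The Pl\"ucker form
\[ G = z_{12}z_{34}-z_{13}z_{24}+z_{23}z_{14} \]
satisfies $G \circ \wedge^2 P = (\det P) G$ for all $P \in \GL_4(K)$.
It is therefore fixed when $\PGL_4(K)$ acts on quadratic forms by
\[ H \mapsto H^P = \frac{1}{\det P} \, H \circ \wedge^2 P. \]

The next definition is taken from \cite[Section~1.1]{FL}, which
follows \cite{FY}.

\begin{definition}
  Let $\lambda \in K^\times$ and let $H$ be a quadratic form on $K^6$.
  The pair $(\lambda,H)$ is a {\em model} for a $2$-covering of the
  Jacobian of $C$ if the Hessian matrices $\bG$ and $\bH$ of $G$ and
  $H$ satisfy $\det(\lambda x \bG - \bH) = -\lambda^6 f_6^{-1} f(x)$.
  The models {\em equivalent} to it are the $(c\lambda, cH^P)$ with
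  $c \in K^\times$ and $P \in \PGL_4(K)$.
\end{definition}

Suppose that $K$ has a discrete valuation $v$, and write $v(H)$ for
the least valuation of a coefficient of $H$. To {\em minimise} a model
is to find an equivalent one with $v(H) \geqslant 0$ and $v(\lambda)$
as small as possible. A model with $v(H) \geqslant 0$ can be improved
precisely when $v(H^P) > 0$ for some $P$. The main result of Fisher
and Liu \cite{FL} is that a certain algorithm decides whether there is
such a $P$, and finds one if so, in at most four iterations. Our
purpose is to give a simpler proof of this result, which we state as
Theorem~\ref{thm:main}.

\subsection{Relation to previous work}

The algorithm was developed for the computation of the Cassels-Tate
pairing by Fisher and Yan \cite{FY}. It has forerunners for coverings
of elliptic curves in the work of Cremona, Fisher and Stoll
\cite{CFS}. The description of minimisation by weights is due in
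general to Koll\'ar \cite{K}, and dominance between weights is studied
by Elsenhans and Stoll \cite{ES}.

The only earlier proof of Theorem~\ref{thm:main} that we know is the
one in \cite[Sections~4 and~5]{FL}. It puts $P$ in Smith normal form,
reduces to twelve weights by dominance, and then to eight by duality.
For each of these it tabulates the valuations of the coefficients of
$H$ and follows the algorithm, dividing into further subcases
according to the rank and kernel of the reduction $\Hbar$ of $H$.

We regard the algorithm as a walk on lattices $L \subset K^6$. We
choose a nearest sublattice $M \subset L$ that solves the problem, and
consider its image $E$ in the reduction of $L$. A move along an
isotropic subspace containing $E$ leads to a lattice that still
contains $M$, and so is nearer to it. The main point is that if
$\Hbar$ is irreducible then it vanishes on no hyperplane. From this we
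deduce that either all the subspaces tried by the algorithm contain
$E$, or the next rank is at most~$2$. One argument
(Lemma~\ref{lem:irred}) thus covers every irreducible $\Hbar$, with no
enumeration of weights or kernels. If $\Hbar$ is reducible then the
distance is at most~$2$ and we finish directly. Working with lattices
also removes the need to discuss duality, or to check that the choices
of coordinates do not matter.

Several of the ingredients are not new. Elsenhans and Stoll \cite{ES}
use a distance between lattices to analyse the minimisation of plane
curves, and Stern and Wewers \cite{SW} minimise hypersurfaces by
descent in a Bruhat-Tits building. The lattice we attach to an
isotropic line is a rescaling of Kneser's neighbour \cite{Kn}. From
\cite{FL} we keep the use of Smith normal form, and the idea that some
coefficient must be a unit if no smaller weight works. Part~(i) of
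Lemma~\ref{lem:gaps} is their list of weights in another form, and
parts~(ii) and~(iii) can be read off from their case analysis. The
drop in rank in Lemma~\ref{lem:irred} occurs in their Cases~5 and~6,
and Lemma~\ref{lem:red} condenses the part of their Cases~2 to~4 where
$\Hbar$ factors. We assume no result from any of these papers.

\section{Statement of the algorithm}
\label{sec:alg}

Let $v : K^\times \to \Z$ have valuation ring $\OK$, uniformiser $\pi$
and residue field $k$. A bar denotes reduction mod $\pi$. For a
quadratic form $Q$ we put $Q(y,z) = Q(y+z) - Q(y) - Q(z)$. If $Q$ is a
form on $k^6$ then
\[ \ker Q = \{ z \in k^6 \mid Q(z) = 0 \text{ and } Q(y,z) = 0
  \text{ for all } y \in k^6 \} \]
is a subspace, and $\rank Q$ is its codimension. This agrees with the
definitions in \cite{FL}. It is assumed there that $k$ is perfect if
$\charic(k) = 2$, but we will not need this. A subspace is
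{\em isotropic} if $\Gbar$ vanishes on it, and $\perp$ always refers
to $\Gbar$.

An {\em integral change of coordinates} replaces $H$ by $H^P$ with
$P \in \GL_4(\OK)$. {\em Operations} 1, 2 and 3 replace $H$ by $H^P$
where $P$ is respectively
\[ \diag(1,1,1,\pi), \qquad \diag(1,1,\pi,\pi), \qquad
  \diag(1,\pi,\pi,\pi). \]

\begin{algorithm}[{\cite[Algorithm~2.3]{FL}}]
  \label{alg:sub}
  Given a non-zero isotropic subspace $W \subset k^6$, bring it to one
  of the following positions by an integral change of coordinates, and
  then apply an operation listed beneath that position.
  \begin{center}
    \begin{tabular}{c|c|c|c|c}
      $W$ & $\langle e_{12} \rangle$ & $\langle e_{12},e_{13} \rangle$
      & $\langle e_{12},e_{13},e_{23} \rangle$
      & $\langle e_{12},e_{13},e_{14} \rangle$ \\ \hline
      Operation & 2 & 1 or 3 & 1 & 3
    \end{tabular}
  \end{center}
  We say that $W$ {\em suggests} the one or two transformations so
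  obtained.
\end{algorithm}

The change of coordinates exists by the Klein correspondence. Indeed
the isotropic lines in $k^6$ correspond to the lines in $\PP^3$, two
being orthogonal when the latter meet, and lines that meet pairwise
are concurrent or coplanar. So $\GL_4(k)$, and hence $\GL_4(\OK)$,
moves $W$ to one of the positions listed. We also note that the two
$3$-spaces in the table are the only isotropic $3$-spaces containing
$\langle e_{12},e_{13} \rangle$.

\begin{algorithm}[{\cite[Algorithm~2.4]{FL}}]
  \label{alg:main}
  The input is a quadratic form $H$ with $v(H) \geqslant 0$. At each
  stage we write $N = \ker \Hbar$ and $r = \rank \Hbar$.
  \begin{itemize}
  \item[Step~1.] Return {\tt TRUE} if $r = 0$.
  \item[Step~2.] If $r = 1$, look for an integral change of
    coordinates giving $\Hbar = z_{34}^2$. Return {\tt TRUE} if there
    is one, and the reduction of $\pi^{-1} H(z_{12},\ldots,z_{24},0)$
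    then vanishes on some isotropic $3$-space $W \subset N$.
  \item[Step~3.] Return {\tt TRUE} if $r = 2$ and some isotropic
    hyperplane $W$ of $N$ suggests a transformation giving $v(H) > 0$.
  \item[Step~4.] If $r \in \{1,2\}$ and $\Hbar = \ell_1 \ell_2$ for
    linear forms $\ell_i$ over $k$, form a candidate for each $i$
    where this is possible: an integral change of coordinates giving
    $\ell_i = z_{34}$, followed by Operation~2. If any candidates keep
    $v(H) \geqslant 0$, apply one of these for which the new rank is
    least, and go to Step~1.
  \item[Step~5.] If $2 \leqslant r \leqslant 5$, the candidates are
    the transformations suggested by $W = N$ if $N$ is isotropic, and
    by the isotropic hyperplanes $W$ of $N$ if it is not. If any
    candidates keep $v(H) \geqslant 0$, apply one of these for which
    the new rank is least, and go to Step~1.
  \item[Step~6.] Return {\tt FALSE}. Do so also if $r \neq 0$ on the
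    fifth visit to Step~1.
  \end{itemize}
\end{algorithm}

An {\em iteration} begins each time the algorithm passes from Step~1
to Step~2. Thus Step~6 allows four iterations.

\begin{theorem}[Fisher and Liu]
  \label{thm:main}
  Let $H \in \OK[z_{12},\ldots,z_{34}]$ be a quadratic form. However
  its choices are made, Algorithm~\ref{alg:main} returns {\tt TRUE} if
  and only if $v(H^P) > 0$ for some $P \in \PGL_4(K)$. Such a $P$ is
  then obtained by composing the transformations applied, followed by
  the one suggested by $W$ if the algorithm stops in Step~2 or~3.
\end{theorem}

We translate the algorithm into the language of lattices in
Section~\ref{sec:lattices}. The distance is defined and bounded in
Section~\ref{sec:weights}, and in Section~\ref{sec:proof} we show that
it bounds the number of iterations.

\section{Remarks on lattices}
\label{sec:lattices}

We fix the input $H$. Let $\cL$ be the set of lattices
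$L = c (\wedge^2 P) \mathcal{O}_K^6$ with $c \in K^\times$ and
$P \in \GL_4(K)$. We put
\[ m(L) = \min_{z \in L} v(G(z)), \qquad G_L = \pi^{-m(L)} G, \qquad
  H_L = \pi^{-m(L)} H. \]
Since $m(L) = v(c^2 \det P)$, in the basis formed by the columns of
$c (\wedge^2 P)$ the pair $(G_L,H_L)$ is a unit multiple of $(G,H^P)$.
We call $L$ {\em integral} if $H_L(L) \subset \OK$, and a
{\em solution} if $H_L(L) \subset \pi \OK$. These conditions say that
$v(H^P) \geqslant 0$ and $v(H^P) > 0$. So the algorithm moves through
integral lattices, taken up to scaling, in search of a solution. An
integral change of coordinates changes only the basis. When the
current lattice is $L$ we view $\Gbar$ and $\Hbar$ as the reductions
of $G_L$ and $H_L$ on $\Lbar = L/\pi L$.

\begin{definition}
  Let $L \in \cL$ and let $U \subset \Lbar$ be isotropic of dimension
  $3$ or~$1$. In the first case the {\em neighbour} $L_U$ is the
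  inverse image of $U$ in $L$. In the second case it is
  \[ L_U = \OK u + \pi \{ z \in L \mid \overline{z} \in U^\perp \}, \]
  where $u \in L$ lifts a generator of $U$ and satisfies $G(u) = 0$.
\end{definition}

Such a lift exists since $U$ can be moved to $\langle e_{12} \rangle$.
Its choice does not matter, for if also $G(u + \pi z) = 0$ then
$G_L(u,z) = -\pi G_L(z)$, and so $\overline{z} \in U^\perp$.

\begin{lemma}
  \label{lem:dict}
  Let $L \in \cL$ be integral.
  \begin{enumerate}
  \item The lattices suggested by $W \subset \Lbar$ are $L_W$ if
    $\dim W = 1$, and the $L_U$ for the isotropic $3$-spaces
    $U \supset W$ otherwise. Every neighbour $L_U$ belongs to $\cL$,
    and $m(L_U) - m(L)$ is $1$ if $\dim U = 3$ and $2$ if $\dim U = 1$.
  \item If $\ell_i = \Gbar(u_i,-)$ then the candidates in Step~4 are
    the $L_{\langle u_i \rangle}$ with $\Gbar(u_i) = 0$.
  \item If $r = 1$ then an isotropic $3$-space $W \subset N$ passes
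    the test in Step~2 if and only if $L_W$ is a solution.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For Operations 1, 2 and 3 the matrices $\wedge^2 P$ are
  \[ \diag(1,1,1,\pi,\pi,\pi), \quad \diag(1,\pi,\pi,\pi,\pi,\pi^2),
    \quad \pi \diag(1,1,\pi,1,\pi,\pi). \]
  This gives (i), and (ii) follows since $z_{34} = G(e_{12},-)$.

  In (iii) we have $N = \langle u \rangle^\perp$ with
  $u \in W^\perp = W$. So $u$ is isotropic, and moving
  $\langle u \rangle$ to $\langle e_{12} \rangle$ gives
  $\Hbar = \overline{c} z_{34}^2$ for a unit $c$, which
  $\diag(c,1,1,1)$ removes. In any such coordinates $L_W$ consists of
  the $z + \pi y$ with $y,z \in L$, $\overline{z} \in W$ and
  $z_{34} = 0$. Since $W \subset N$ we have
  $H_L(z + \pi y) \equiv H_L(z) \pmod{\pi^2}$, and (iii) follows.
\end{proof}

\section{Weights and Distance}
\label{sec:weights}

A {\em frame} for $L \in \cL$ is a basis $b_1,\ldots,b_6$ in whose
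coordinates
$G_L = \varepsilon_1 x_1x_6 + \varepsilon_2 x_2x_5 + \varepsilon_3 x_3x_4$
for some units $\varepsilon_i$. Given a frame we write
$H_L = \sum_{i \leqslant j} H_{ij} x_i x_j$ and $H_{ji} = H_{ij}$. We
keep the name $b_i$ for the image of $b_i$ in $\Lbar$, and put
$F_i = \langle b_1,\ldots,b_i \rangle \subset \Lbar$.

\begin{definition}
  A {\em weight} is a sequence of integers
  $0 = a_1 \leqslant \ldots \leqslant a_6$ with $a_i + a_{7-i} = a_6$
  for all $i$. Equivalently, its five {\em gaps} $a_{i+1} - a_i$ are
  non-negative and form a palindrome. Given a frame, $L(a)$ is the
  lattice with basis $\pi^{a_1} b_1, \ldots, \pi^{a_6} b_6$.
\end{definition}

We have $m(L(a)) = m(L) + a_6$, and so the coefficients of $H_{L(a)}$
are
\begin{equation}
  \label{eq:coeffs}
  \pi^{a_i + a_j - a_6} H_{ij}.
\end{equation}
This applies in particular to $L_{F_3} = L(0,0,0,1,1,1)$ and
$L_{F_1} = L(0,1,1,1,1,2)$.

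\begin{lemma}
  \label{lem:smith}
  Let $L,M \in \cL$ with $M \subset L$ and $M \not\subset \pi L$. Then
  $L$ has a frame in which $M = L(a)$ for some weight $a$, and
  $L(a') \in \cL$ for every weight $a'$.
\end{lemma}

\begin{proof}
  By Smith normal form for $4 \times 4$ matrices, we may assume that
  $L$ has basis the $e_{ij}$ and $M$ has basis the
  $\pi^{s + w_i + w_j} e_{ij}$, for integers $s$ and
  $w_1 \leqslant \ldots \leqslant w_4$. These exponents form a weight,
  after exchanging $e_{23}$ and $e_{14}$ if necessary. Conversely any
  integers $a'_1,\ldots,a'_6$ with $a'_i + a'_{7-i} = t$ for all $i$
  are of the form $s + w_i + w_j$, with $s = a'_1 + a'_2 + a'_3$ and
  $w = (-a'_3,-a'_2,-a'_1,t-s)$.
\end{proof}

From now until the proof of Theorem~\ref{thm:main} we assume that a
solution exists. Every lattice then contains one, by scaling.

\begin{definition}
  The {\em distance} of $L \in \cL$ is
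  \[ n(L) = \min \{ m(M) - m(L) \mid M \in \cL \text{ is a solution and }
    M \subset L \}. \]
\end{definition}

A lattice $M$ attaining the minimum is not contained in $\pi L$. So by
Lemma~\ref{lem:smith} it is $L(a)$ for a weight with $a_6 = n(L)$. In
particular $n(L) = 0$ only if $L$ is a solution.

We fix an integral lattice $L$ with $n = n(L) > 0$, together with such
a solution $M = L(a)$ and the frame given by Lemma~\ref{lem:smith}.
By~\eqref{eq:coeffs} we have
\begin{equation}
  \label{eq:val}
  v(H_{ij}) > n - a_i - a_j.
\end{equation}
Thus $\Hbar_{ij} = 0$ whenever $a_i + a_j \leqslant n$, and in
particular whenever $i + j \leqslant 7$. The image of $M$ in $\Lbar$
and its orthogonal complement are
\[ E = \langle b_i \mid a_i = 0 \rangle, \qquad
  E^\perp = \langle b_i \mid a_i < n \rangle. \]
It is immediate from~\eqref{eq:coeffs} and~\eqref{eq:val} that
\begin{equation}
  \label{eq:basic}
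  F_1 \subset E \subset F_3 \cap N, \qquad
  \Hbar \text{ vanishes on } F_3, \qquad
  L_{F_1} \text{ is integral.}
\end{equation}

\begin{lemma}
  \label{lem:gaps}
  With this notation the following hold.
  \begin{enumerate}
  \item Every gap of $a$ is $0$ or $1$. In particular $n \leqslant 5$.
  \item If $n \geqslant 3$ then $r \geqslant 3$.
  \item If $n = 5$ then $r = 5$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $a' \neq a$ be a weight obtained by decreasing some gaps of $a$.
  Then $a'_6 < n$, so $L(a')$ is not a solution. By~\eqref{eq:coeffs}
  and~\eqref{eq:val} there are $i,j$ with
  \[ a_i - a_j < v(H_{7-i,j}) \leqslant a'_i - a'_j. \]
  The middle term is non-negative, and the right hand term lies
  between $0$ and the left hand term. Hence
  \begin{equation}
    \label{eq:unit}
    a_i < a_j, \qquad a'_i = a'_j, \qquad \Hbar_{7-i,j} \neq 0.
  \end{equation}

  (i) If some gap exceeded $1$, then replacing every non-zero gap by
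  $1$ would contradict~\eqref{eq:unit}.

  (ii) We apply~\eqref{eq:unit} twice. Setting the first and last
  non-zero gaps to $0$ gives $\Hbar_{pq} \neq 0$ for some $p,q$ with
  $a_p = 1$ and $a_q = n$. Setting all the other gaps to $0$ instead
  gives $0 < a_i < a_j < n$ in~\eqref{eq:unit}, and so
  $\Hbar(y) \neq 0$ for some $y \in E^\perp$. By~\eqref{eq:val} we
  have $\Hbar(b_p) = \Hbar(b_p,y) = 0$. If
  $z = \alpha b_p + \beta y + \gamma b_q$ lies in $N$, then the
  vanishing of $\Hbar(b_p,z)$, $\Hbar(z)$ and $\Hbar(b_q,z)$ gives in
  turn $\gamma = 0$, $\beta = 0$ and $\alpha = 0$. So
  $r \geqslant 3$.

  (iii) Here $a = (0,1,2,3,4,5)$. Setting the gaps in positions $t$
  and $6-t$ to $0$, for $t = 1,2,3$, shows that $\Hbar_{26}$,
  $\Hbar_{35}$ and $\Hbar_{44}$ are non-zero. If $z = \sum x_i b_i$
  lies in $N$, then the vanishing of $\Hbar(b_2,z)$, $\Hbar(b_3,z)$,
  $\Hbar(z)$, $\Hbar(b_5,z)$ and $\Hbar(b_6,z)$ gives in turn
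  $x_6 = 0, \ldots, x_2 = 0$. So $N = F_1$.
\end{proof}

\section{Completion of the proof}
\label{sec:proof}

We keep the notation of Section~\ref{sec:weights}, and run the
algorithm from $L$, ignoring for now the limit on the number of
iterations. There are two cases, according as $\Hbar$ is irreducible
over $k$ or not.

\begin{lemma}
  \label{lem:irred}
  Suppose that $\Hbar$ is irreducible over $k$. Then either Step~3
  returns {\tt TRUE}, or Step~5 moves to a lattice $L'$ with
  $n(L') \leqslant n - 1$. If $r = 5$ then $n(L') \leqslant n - 2$.
\end{lemma}

\begin{proof}
  We have $r \geqslant 2$ by irreducibility and $r \leqslant 5$
  by~\eqref{eq:basic}. Steps~2 and~4 do not apply, so we may assume
  that Step~5 is reached. If $\Hbar$ vanishes on a subspace $F$ then
  it vanishes on $F + N$. An irreducible quadratic form vanishes on no
  hyperplane, and therefore
  \begin{equation}
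    \label{eq:key}
    \Hbar \text{ vanishes on } F \implies \dim(F + N) \leqslant 4.
  \end{equation}
  Taking $F = F_3$ shows that the isotropic subspace $F_3 \cap N$ has
  codimension at most~$1$ in $N$. So Step~5 has at least one subspace
  $W$ to try.

  \medskip

  {\em Suppose first that $N \subset E^\perp$.} Each $W$ tried is a
  maximal isotropic subspace of $N$. Since $W + E$ is again an
  isotropic subspace of $N$, we have $E \subset W$.

  If $\dim W = 1$ then $W = E = F_1$. So $a_2 \geqslant 1$ and
  $a_6 = a_2 + a_5 \geqslant 2$. The only candidate is $L_{F_1}$,
  which is integral and contains $M$, and so has distance at most
  $n - 2$. This covers the case $r = 5$, where $N = E = F_1$.

  If $\dim W \geqslant 2$ then every candidate is $L_U$ for a
  $3$-space $U \supset E$. It therefore contains $M$ and has distance
  at most $n - 1$. To see that some candidate is integral, take
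  $U = W + (F_3 \cap W^\perp)$. This subspace is isotropic, and it has
  dimension~$3$ because $F_3 \cap W^\perp = (F_3 + W)^\perp$ meets $W$
  in $F_3 \cap W$. Since $U \subset N + F_3$, the form $\Hbar$
  vanishes on $U$, which says that $L_U$ is integral.

  \medskip

  {\em Now suppose that $N \not\subset E^\perp$.} If $a_3 = a_4$ then
  $\Hbar$ vanishes on $F_4$, and~\eqref{eq:key} gives
  $N \subset F_4 \subset E^\perp$, contrary to assumption. So
  $a_4 = a_3 + 1$ and $n = 2a_3 + 1$ is odd. We also have
  $F_2 \subset N$. This is clear if $a_2 = 0$. Otherwise
  $E^\perp = F_5$, and so $\Hbar(b_2,-)$ vanishes on
  $F_5 + N = \Lbar$, while $\Hbar(b_2) = 0$.

  Since $E \subset N \not\subset E^\perp$, the space $N$ is not
  isotropic. So Step~5 tries $W = F_3 \cap N$, and as this contains
  $F_2$, one of the candidates is $L_{F_3}$. For $i,j \leqslant 3$ we
  have $v(H_{ij}) > n - 2a_3 = 1$. It follows from~\eqref{eq:coeffs}
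  and $F_2 \subset N$ that $L_{F_3}$ is integral, with reduced form
  \[ x_3 ( \Hbar_{34} x_4 + \Hbar_{35} x_5 + \Hbar_{36} x_6 ). \]
  The lattice $L'$ selected by Step~5 therefore has a reduced form of
  rank at most~$2$, and so $n(L') \leqslant 2$ by
  Lemma~\ref{lem:gaps}(ii). This suffices if $n \geqslant 3$. If
  $n = 1$ then $L_{F_3} = M$, so the least rank is $0$ and
  $n(L') = 0$.
\end{proof}

\begin{lemma}
  \label{lem:red}
  Suppose that $\Hbar = \ell_1 \ell_2$ over $k$. Then the algorithm
  returns {\tt TRUE} after at most $n$ iterations.
\end{lemma}

\begin{proof}
  Write $\ell_i = \Gbar(u_i,-)$, so that
  $N = \langle u_1,u_2 \rangle^\perp$. Then $r \leqslant 2$, and so
  $n \leqslant 2$ by Lemma~\ref{lem:gaps}(ii). If $n = 1$ then
  $E = F_3 \subset N$ and $M = L_E$. So Step~2 returns {\tt TRUE} if
  $r = 1$, by Lemma~\ref{lem:dict}(iii), and Step~3 does so if
  $r = 2$.

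  Before taking $n = 2$ we observe that at most one iteration is
  needed from an integral lattice $L'$ if $L'_U$ is a solution for
  some isotropic line $U$. Indeed $H_{L'_U}(\pi z) = H_{L'}(z)$, so
  the reduction of $H_{L'}$ vanishes on the hyperplane $U^\perp$. If
  Step~4 is reached then $L'_U$ is therefore a candidate, and the
  least rank is~$0$.

  This observation deals with $a = (0,1,1,1,1,2)$, where
  $M = L_{F_1}$. There remains $a = (0,0,1,1,2,2)$, and we may assume
  that Step~4 is reached. Here $E = F_2$, and $\Hbar$ vanishes on
  $E^\perp = F_4$. Hence so does one of its factors, say $\ell_1$, and
  then $u_1 \in E$. Also $u_2 \in N^\perp \subset F_4$.

  Let $u \in E$ be non-zero. By a change of basis on $b_1,b_2$ and the
  dual change on $b_5,b_6$, which preserve $M$, we may take $u = b_1$.
  Then $L' = L_{\langle u \rangle}$ is integral by~\eqref{eq:basic}.
  In its frame $\pi b_2, b_1, \pi b_3, \pi b_4, \pi^2 b_6, \pi b_5$ we
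  have $\pi M = L'(0,1,1,1,1,2)$, so by the observation at most one
  more iteration is needed from $L'$. Since this applies to $u = u_1$,
  we are done unless $u_2 \notin E$ and $L_{\langle u_2 \rangle}$ is
  an integral candidate.

  In that case $u_2 \in F_4$ is isotropic. Exchanging $b_3$ and $b_4$
  if necessary, we may lift a generator of $\langle u_2 \rangle$ to
  $u = \alpha b_1 + \beta b_2 + b_3$. Then $G(u) = 0$, and integrality
  gives $v(H_L(u)) \geqslant 2$. By~\eqref{eq:val} we have
  $v(H_{ij}) \geqslant 2$ for $i \leqslant 2$ and $j \leqslant 3$, and
  hence also $v(H_{33}) \geqslant 2$. Moreover $u_1,u_2 \in F_3$, so
  $F_3 \subset N$. By~\eqref{eq:coeffs} the lattice $L_{F_3}$ is a
  solution, which contradicts $n = 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If the algorithm returns {\tt TRUE} then it has found a solution,
  and hence $P$. This is clear for Steps~1 and~3, and is
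  Lemma~\ref{lem:dict}(iii) for Step~2.

  Conversely suppose that a solution exists. By Lemmas~\ref{lem:irred}
  and~\ref{lem:red}, and induction on the distance, the algorithm
  started at an integral lattice $L$ returns {\tt TRUE} after at most
  $n(L)$ iterations. By Lemma~\ref{lem:gaps} either
  $n(L) \leqslant 4$, or $n(L) = r = 5$. In the latter case $\Hbar$ is
  irreducible, and the first iteration lowers the distance to at
  most~$3$. So four iterations always suffice.
\end{proof}

\begin{example}
  The following run, taken from \cite[Example~5.2]{FL}, uses all four
  iterations. We have added the distances on the right.
  \begin{align*}
    & \pi^6 z_{12}^2 + z_{13} z_{34} + z_{23} z_{24} + z_{14}^2
    && n = 5 \\
    \ra \ & \pi^4 z_{12}^2 + \pi z_{13} z_{34} + z_{23} z_{24} + z_{14}^2
    && n = 3 \\
    \ra \ & \pi^3 z_{12}^2 + \pi z_{13} z_{34} + z_{23} z_{24} + \pi z_{14}^2
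    && n = 2 \\
    \ra \ & \pi^3 z_{12}^2 + z_{13} z_{34} + \pi z_{23} z_{24} + \pi z_{14}^2
    && n = 2 \\
    \ra \ & \pi ( z_{12}^2 + z_{13} z_{34} + z_{23} z_{24} + z_{14}^2 )
    && n = 0
  \end{align*}
  The first two iterations illustrate the two halves of the proof of
  Lemma~\ref{lem:irred}. The last two illustrate the weights
  $(0,0,1,1,2,2)$ and $(0,1,1,1,1,2)$ in Lemma~\ref{lem:red}.
\end{example}

\end{document}
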